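\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CQ}{{\cal Q}}
\newcommand{\TCM}{\tilde{C}_2(M)}
\newcommand{\TCMD}{\widetilde{M^2}}
\newcommand{\ID}{I_{\Delta}}
\newcommand{\dat}{\mathbf{d}}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\eop}{\nopagebreak\hspace*{\fill}{$\diamond$}\medskip}

\begin{document}
\title{On the existence of the cube of the\\ equivariant linking pairing: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lescop associated an invariant $\CQ$ with a framed knot that generates the first homology group, modulo torsion, of a closed $3$--manifold of rank one. It is an equivariant triple intersection of $4$--chains with prescribed boundaries in a configuration space.

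We give a short self-contained proof of the theorem that defines $\CQ$, with the same boundaries, the same denominators and the same framing correction. The chains are never constructed explicitly. They are made rational by adding a product of two surfaces, and the absence of poles at $1$ comes from the fact that three annuli in a $4$--manifold are disjoint.
\end{abstract}

\section{Introduction}

\subsection{Short introduction}

Perturbative Chern--Simons theory suggests counting graph configurations in a homology sphere in order to get invariants, see \cite{BC,KT}. For the graph $\theta$, this amounts to intersecting three $4$--chains that represent the linking number, and Kuperberg and Thurston \cite{KT} recovered the Casson invariant in this way. In \cite{L1}, Lescop carried out an equivariant version of this construction for $3$--manifolds with first Betti number one. It is related to a construction of March\'e \cite{Ma} for knots, and it is extended to all degrees in \cite{L2,L3}.

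Her invariant is defined by \cite[Theorem 1.1]{L1}, whose proof is spread over Sections 2 to 5 and Section 12 of that article. We know of no other complete proof. This article is devoted to a shorter one. It uses only textbook algebraic topology, and no result of \cite{L1}. The further properties of $\CQ$, such as its surgery formulae, are not discussed here.

\subsection{On the configuration space and its intersections}
\label{subconf}

Let $M$ be a closed connected oriented $3$--manifold with first Betti number one, and let $K\colon \RR/\ZZ\rightarrow M$ be a knot that generates $H_1(M;\ZZ)/\mathrm{Torsion}$. Let $p_M\colon\tilde M\rightarrow M$ be the infinite cyclic covering, and let $\theta_M$ be the covering transformation given by $K$. Set
$$\TCMD=\tilde M^2/\big((m,m')\sim(\theta_Mm,\theta_Mm')\big),\qquad \theta(m,m')=(\theta_Mm,m').$$
The image of the diagonal of $\tilde M^2$ is the \emph{preferred} lift of the diagonal of $M^2$.

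Blowing up the diagonal of $M^2$ gives a compact $6$--manifold $C_2(M)$, and blowing up all its lifts gives an infinite cyclic covering $p\colon\TCM\rightarrow C_2(M)$. The direction of $m'-m$ identifies $\partial C_2(M)$ with the bundle $ST(M)$ of tangent half-lines of $M$. We put outward normals first, so that $ST(M)$ is locally oriented as $M\times S^2$. The part of $ST(M)$ over $L\subset M$ is denoted by $ST(L)$. Chains of $ST(M)$ are viewed in $\partial\TCM$ through the preferred lift. The exchange of the two points is an involution $\iota$ of $C_2(M)$ and of $\TCM$. It satisfies $\iota\theta=\theta^{-1}\iota$, and it is the antipodal map on each fiber of $ST(M)$.

Homology has rational coefficients by default. The ring $\Lambda=\QQ[t^{\pm1}]$ acts on chains through $\theta_M$ or $\theta$. A \emph{$\QQ(t)$--chain} is a rational chain divided by a nonzero element of $\Lambda$, and $H_*(C_2(M);\QQ(t))$ stands for $H_*(\TCM)\otimes_\Lambda\QQ(t)$. For two chains of complementary dimensions, and for three $4$--chains, set
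\begin{align*}
\langle C,C'\rangle_e&=\sum_i\langle\theta^{-i}C,C'\rangle\,t^i,\\
\langle C,C',C''\rangle_e&=\sum_{i,j}\langle C,\theta^{-i}C',\theta^{-j}C''\rangle\,y^iz^j\ \in\ \Lambda_2=\frac{\QQ[x^{\pm1},y^{\pm1},z^{\pm1}]}{(xyz=1)}.
\end{align*}
In the first product, $t$ acts as $t$ on $C$ and as $t^{-1}$ on $C'$. In the second one, it acts as $x$, $y$ and $z$ on the three arguments, and permuting the arguments permutes the variables. Both products extend to $\QQ(t)$--chains.

As usual, the chains to be intersected are taken to be products in a collar of the boundary, with projections in general position. When their boundaries lie over subpolyhedra of $\partial C_2(M)$ without a common point, their intersection number is dual to a relative cup product. It therefore depends only on their homology classes relative to the preimages of these subpolyhedra.

\subsection{Some notation}

\begin{itemize}
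\item $\Delta$ is the Alexander polynomial of $M$, that is the order of the $\Lambda$--module $H_1(\tilde M)$, with its classical normalisation $\Delta(1)=1$, $\Delta(t)=\Delta(t^{-1})$.
\item $\delta\in\Lambda$ generates the annihilator of $H_1(\tilde M)$, and $\delta(1)=1$. The polynomial $\delta$ of \cite{L1} differs from ours by a power of $t^{1/2}$, which does not affect $\CQ$. We set $R_\delta=\Lambda_2[1/\delta(x),1/\delta(y),1/\delta(z)]$ and
$$D=(t-1)\delta,\qquad \ID=\frac{1+t}{1-t}+\frac{t\Delta'(t)}{\Delta(t)}.$$
Note that $D\ID\in\Lambda$ and that $\ID(t^{-1})=-\ID(t)$.
\item For an oriented trivialisation $\tau\colon TM\rightarrow M\times\RR^3$, for $V\in S^2$ and for $L\subset M$, $s_\tau(L;V)$ is the section $\tau^{-1}(L\times\{V\})$ of $ST(L)$.
\item $p_1(\tau)$ is the first Pontrjagin number, relative to $\tau$, of the tangent bundle of a compact oriented $4$--manifold with boundary $M$ and signature zero. The sign conventions are those of \cite{MS}.
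\item $A(K)$ is the closure in $\TCM$ of the annulus of pairs $(\tilde K(s),\tilde K(s+u))$, for $s\in\RR$ and $u\in\,]0,1[$, where $\tilde K\colon\RR\rightarrow\tilde M$ lifts $K$. It satisfies $\iota A(K)=\pm tA(K)$.
\end{itemize}

\subsection{Statement of the theorem}

Frame $K$ by a parallel $K_\parallel$. A \emph{datum} $\dat$ for $(K,K_\parallel)$ consists of
\begin{itemize}
\item a trivialisation $\tau$ that maps the tangent direction of $K$ to a constant $W\in S^2$, and that induces the framing $K_\parallel$,
\item three distinct points $X$, $Y$, $Z$ of $S^2\setminus\{W,-W\}$,
\item a link $(K_X,K_Y,K_Z)$ of $M\setminus K$ that is isotopic, in $M\setminus K$, to three disjoint copies of $K_\parallel$ on the boundary of a tubular neighborhood of $K$.
\end{itemize}
The letter $V$ usually stands for one of $X$, $Y$, $Z$.

\begin{theorem}[Lescop]
\label{thmmain}
For every datum, there are transverse rational $4$--chains $G_X$, $G_Y$, $G_Z$ of $\TCM$ such that
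$$\partial G_V=D\,\big(s_\tau(M;V)-\ID\,ST(K_V)\big)\qquad\mbox{and}\qquad\langle G_V,A(K)\rangle_e=0.$$
For any such chains, $(x-1)(y-1)(z-1)$ divides $\langle G_X,G_Y,G_Z\rangle_e$ in $\Lambda_2$. The element
$$\CQ(K,K_\parallel)=\frac{\langle G_X,G_Y,G_Z\rangle_e}{D(x)D(y)D(z)}-\frac{p_1(\tau)}{4}$$
therefore belongs to $\frac{1}{\delta(x)\delta(y)\delta(z)}\Lambda_2\subset R_\delta$. It is an isotopy invariant of the framed knot $(K,K_\parallel)$.
\end{theorem}

\subsection{On the proof and its sources}

In \cite{L1}, the rationality of the $G_V$ and the divisibility are obtained in Section 12. There, the chains are built piece by piece over all the configurations that have a point near $K$, and they are completed using the homology of the configuration space of the knot exterior. The main simplification is that this construction is not needed.
\begin{itemize}
\item For rationality, we normalise $G_V$ with the product of two parallel surfaces. This cycle meets $A(K)$ exactly once, so that no division occurs.
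\item For divisibility, we observe that the value of the triple intersection at $x=1$ only involves the projection of $G_X$ to $C_2(M)$. It is therefore a combination of double intersections in the blow-ups of $K\times M$ and $M\times K$. In these $4$--manifolds, $G_Y$ and $G_Z$ are homologous to multiples of disjoint annuli.
\end{itemize}

The other steps follow Lescop's plan, with lighter computations. The exact sequence in Lemma~\ref{lemhom}, the idea of reading $\ID$ on the diagonal of a surface, and the use of collars are hers. The K\"unneth formula replaces the determination of $H_*(\TCMD)$ in \cite[Subsection 2.4]{L1}. One trace formula, needed only up to a constant, replaces the equivariant linking numbers and the Seifert matrices of \cite[Sections 3 and 4]{L1}. The link between Lefschetz numbers and torsion is classical \cite{Mi,HL}, and Morse theoretic derivations of $\ID$ were given by Watanabe \cite{Wa} for fibered manifolds and by Shimizu \cite{Sh}. Finally, the degree computation of \cite[Subsection 5.5]{L1} is replaced by the formula of Bott and Cattaneo for the cube of the vertical Euler class \cite[Lemma 2.1]{BC}, see also \cite[Section 6.5]{KT}. We include its proof.

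\subsection{Organization of the article}

Section~\ref{sechom} contains two homological lemmas. The existence of the $G_V$ is proved in Section~\ref{secexist}, and the independence of the datum in Section~\ref{secinv}. Section~\ref{secden} deals with the denominators and concludes.

\section{On the homology of the coverings}
\label{sechom}

\subsection{On the homology of $\tilde M$}

Choose a map $M\rightarrow S^1$ that generates $H^1(M;\ZZ)$ and restricts to an orientation-preserving diffeomorphism on $K$. In the preimage of a regular value, let $S$ be the component that meets $K$. This closed connected surface meets $K$ at one point $*$, positively. Choose a collar $S\times[-1,1]$ that meets $K$ along $\{*\}\times[-1,1]$, and a lift $\hat S\times[-1,1]$ of this collar.

We identify $H_*(p_M^{-1}(M\setminus S))$ with $H_*(M\setminus S)\otimes\Lambda$ by means of the component that contains $\hat S\times\{-1\}$. The image of this component under $\theta_M$ contains $\hat S\times\{1\}$. Let $i_\pm\colon H_*(S)\rightarrow H_*(M\setminus S)$ be induced by $m\mapsto(m,\pm1)$, and set
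$$\psi=t\,i_+-i_-\colon H_*(S)\otimes\Lambda\longrightarrow H_*(M\setminus S)\otimes\Lambda.$$
The following facts are classical.

\begin{lemma}
\label{lemcover}
The module $H_1(\tilde M)$ is a torsion module whose order does not vanish at $1$, $H_0(\tilde M)\cong H_2(\tilde M)\cong\Lambda/(t-1)$, and $H_3(\tilde M)=0$. In particular, $D$ annihilates $H_*(\tilde M)$. The degree $k$ part $\psi_k$ of $\psi$ is injective, with cokernel $H_k(\tilde M)$.
\end{lemma}
\bp The groups $H_0$ and $H_3$ are those of a connected noncompact $3$--manifold. In the exact sequence
$$H_1(\tilde M)\stackrel{t-1}{\longrightarrow}H_1(\tilde M)\longrightarrow H_1(M)\longrightarrow H_0(\tilde M)\longrightarrow0,$$
the map $H_1(M)\rightarrow H_0(\tilde M)$ is a surjection between two lines. So $t-1$ is onto on the finitely generated module $H_1(\tilde M)$, and the first assertion follows. By Poincar\'e duality and universal coefficients, $H_2(\tilde M)$ is conjugate to $\mathrm{Ext}_\Lambda(H_0(\tilde M),\Lambda)\cong\Lambda/(t-1)$. In the Mayer--Vietoris sequence that contains $\psi$, the connecting maps go from torsion modules to free modules. Hence they vanish.
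\eop

\subsection{On the homology of the blow-ups}

For a submanifold $L$ of $M$, let $B(L)\subset C_2(M)$ be the preimage of $L\times M$, and set $\tilde B(L)=p^{-1}(B(L))$. Thus $B(M)=C_2(M)$, and the boundary of $B(L)$ is made of $ST(L)$ and $B(\partial L)$.

\begin{lemma}
\label{lemhom}
When $L$ is $M$ or $K$, the $\Lambda$--linear map
$$H_{i-2}(L)\otimes\Lambda\longrightarrow H_i(\tilde B(L)),\qquad[c]\longmapsto[ST(c)],$$
is injective, and $D$ annihilates its cokernel. In particular, it becomes an isomorphism over $\QQ(t)$.
\end{lemma}
\bp Set $\tilde L=p_M^{-1}(L)$, and let $\Pi=(\tilde L\times\tilde M)/\ZZ$ be the preimage of $L\times M$ in $\TCMD$. Its cellular complex is $C_*(\tilde L)\otimes_\Lambda C_*(\tilde M)$, where $t$ acts as $\theta_M^{-1}$ on the second factor. These complexes are free over the principal domain $\Lambda$, so that the K\"unneth sequence splits. Thus $H_*(\Pi)$ is a direct sum of tensor products and torsion products whose first argument is some $H_j(\tilde L)$. Since $D$ annihilates $H_*(\tilde L)$ in both cases, it annihilates $H_*(\Pi)$.

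Up to homotopy, $\tilde B(L)$ is the complement $\Pi'$ of the lifts of the diagonal of $L$ in $\Pi$. The Thom isomorphism identifies $H_{i+1}(\Pi,\Pi')$ with the free module $H_{i-2}(L)\otimes\Lambda$. So the maps $H_*(\Pi)\rightarrow H_*(\Pi,\Pi')$ vanish, and we get the exact sequence
$$0\longrightarrow H_{i-2}(L)\otimes\Lambda\longrightarrow H_i(\tilde B(L))\longrightarrow H_i(\Pi)\longrightarrow0,$$
whose first map is that of the statement, up to sign.
\eop

\section{Existence of the chains}
\label{secexist}

\subsection{The homology class of a section}

This subsection is devoted to the following proposition.

\begin{proposition}
\label{propsection}
In $H_3(\TCM)$, $D\,[s_\tau(M;V)]=D\ID\,[ST(K)]$.
\end{proposition}

We first treat the section $s_-(S)$ of $ST(S)$ given by the negative normal.

\begin{lemma}
\label{lemtrace}
There is a rational number $r$ such that $[s_-(S)]=(\ID+r)[ST(*)]$ in $H_2(C_2(M);\QQ(t))$.
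\end{lemma}
\bp The preimage of $(M\setminus S)\times S$ in $\TCM$ is $p_M^{-1}(M\setminus S)\times\hat S$. Let $j$ be the map induced in homology by its inclusion, and let $d\in H_2(S\times S)$ be the class of the diagonal. We claim that
\begin{equation}
\label{eqjump}
j\big((\psi\otimes1)c\big)=-\langle c,d\rangle_{S\times S}\,[ST(*)]
\end{equation}
for all $c\in H_2(S\times S)$. Represent $c$ by a cycle transverse to the diagonal, and map $[-1,1]\times c$ to $\TCMD$ by
$$(u,m,m')\longmapsto\big((\hat m,u),(\hat m',0)\big),$$
where hats denote lifts to $\hat S$. The boundary of this $3$--chain represents $(\psi\otimes1)c$. The chain meets only the preferred lift of the diagonal, at the points where $u=0$ and $m=m'$. Near such a point, the difference of the two points of $M$ reads $(m'-m,-u)$. Its local degree is opposite to the local degree of $m'-m$ on $c$, and the latter is the intersection sign of $c$ and $d$. Removing small balls around these points proves \eqref{eqjump}.

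By linearity, \eqref{eqjump} holds over $\QQ(t)$, where $\psi$ is invertible by Lemma~\ref{lemcover}. Apply it to $c=(\Phi\otimes1)d$, where
$$\Phi=\psi^{-1}\circ(t\,i_+)=\psi^{-1}\circ t\frac{d\psi}{dt}.$$
The left-hand side is the class of $\{((\hat m,1),(\hat m,0))\,;\,m\in S\}$, which is homotopic to $s_-(S)$. For the right-hand side, we use the Lefschetz identity
$$\langle(\Phi\otimes1)d,d\rangle_{S\times S}=\sum_{k=0}^2(-1)^k\,\mathrm{tr}\,\Phi_k.$$
(It follows from $d=S\times*+*\times S+\sum_i(a_i\times b_i-b_i\times a_i)$ for a symplectic basis $(a_i,b_i)$, and from $\langle a\times b,d\rangle=-\langle a,b\rangle_S$ for curves $a$ and $b$.) Jacobi's formula gives $\mathrm{tr}\,\Phi_k=t\frac{d}{dt}\log\det\psi_k$. By Lemma~\ref{lemcover}, the three determinants are $t-1$, $\Delta$ and $t-1$, up to units of $\Lambda$, and units only contribute constants. Up to a constant, the coefficient of $[ST(*)]$ is therefore
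$$\frac{2t}{1-t}+\frac{t\Delta'(t)}{\Delta(t)}=\ID-1.$$
\eop

\noindent{\sc Proof of Proposition~\ref{propsection}:}
By Lemma~\ref{lemhom}, there is a unique $\mu\in\Lambda$ such that $D[s_\tau(M;V)]=\mu[ST(K)]$. Set $\lambda=\mu/D$, and let $F$ be a $\QQ(t)$--chain with boundary $s_\tau(M;V)-\lambda\,ST(K)$. The intersection of $F$ with the class of a $2$--cycle of $ST(M)\cong M\times S^2$ is the intersection of $\partial F$ with this cycle in the boundary. Since $\langle K,S\rangle_M=1$, we find
$$\langle F,ST(*)\rangle_e=1\qquad\mbox{and}\qquad\langle F,s_-(S)\rangle_e=n-\lambda$$
for some integer $n$. By Lemma~\ref{lemtrace}, $n-\lambda=\ID(t^{-1})+r=r-\ID$. So $\lambda-\ID$ is a constant.

The involution $\iota$ maps $s_\tau(M;V)$ to the homologous cycle $s_\tau(M;-V)$, it maps $ST(K)$ to $-ST(K)$, and it inverts $t$. Hence $\lambda(t^{-1})=-\lambda(t)$. Since $\ID$ is antisymmetric too, the constant is zero.
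\eop

\subsection{Normalizing with a product of two surfaces}

Set $S^+=S\times\{1\}\subset M$. The $4$--cycle $S\times S^+$ of $M^2$ avoids the diagonal, and it lifts to a cycle $U$ of $\TCM$. It meets $K\times K$ transversally at a single point. Hence
\begin{equation}
\label{equnit}
\langle U,A(K)\rangle_e\ \mbox{ is a unit }\pm t^k\mbox{ of }\Lambda.
\end{equation}
Fix a datum, and set $\beta_V=s_\tau(M;V)-\ID\,ST(K_V)$. The projections of $\beta_V$ and of
\begin{equation}
\label{eqbord}
\partial A(K)=\pm\big(s_\tau(K;W)-t^{-1}s_\tau(K;-W)\big)
\end{equation}
are disjoint. The supports of $\beta_X$, $\beta_Y$ and $\beta_Z$ have no common point, since the three sections are pairwise disjoint and so are the three $ST(K_V)$. Call a $\QQ(t)$--chain $F_V$ a \emph{propagator} if $\partial F_V=\beta_V$ and $\langle F_V,A(K)\rangle_e=0$.

\begin{proposition}
\label{propexist}
There are transverse propagators $F_X$, $F_Y$, $F_Z$ such that the chains $G_V=DF_V$ are rational. The triple intersection
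$$q(\dat)=\langle F_X,F_Y,F_Z\rangle_e$$
is the same for all propagators associated with the datum $\dat$.
\end{proposition}
\bp Since $K_V$ is homologous to $K$, Proposition~\ref{propsection} provides a rational chain $G$ with boundary $D\beta_V$. By \eqref{equnit}, the chain
$$G_V=G-\frac{\langle G,A(K)\rangle_e}{\langle U,A(K)\rangle_e}\,U$$
is still rational, and $G_V/D$ is a propagator. The prescribed boundaries are transverse, and a perturbation in the interior makes the three chains transverse.

By Lemma~\ref{lemhom}, $H_4(C_2(M);\QQ(t))$ is a line. By \eqref{equnit}, the intersection with $A(K)$ is injective on this line. So two propagators with the same boundary differ by a null-homologous cycle, which does not affect the triple intersection.
\eop

\section{Changing the datum}
\label{secinv}

In this section, we prove the following proposition.

\begin{proposition}
\label{propinv}
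For a given framed knot, $q(\dat)-p_1(\tau)/4$ does not depend on the datum $\dat$.
\end{proposition}

\subsection{Reduction to standard data}

\begin{lemma}
\label{lemcollar}
Let $\dat_0$ and $\dat_1$ be two data, with associated cycles $\beta^0_V$ and $\beta^1_V$. Let $E_X$, $E_Y$, $E_Z$ be $\QQ(t)$--chains of $[0,1]\times\partial\TCM$ whose projections avoid $[0,1]\times p(\partial A(K))$, and such that $\partial E_V=\{1\}\times\beta^1_V-\{0\}\times\beta^0_V$. Then
$$q(\dat_1)-q(\dat_0)=\langle E_X,E_Y,E_Z\rangle_e.$$
\end{lemma}
\bp Attach $[0,1]\times\partial\TCM$ to $\TCM$ as an outer collar, and extend $A(K)$ by $[0,1]\times\partial A(K)$. The resulting pair is equivariantly diffeomorphic to $(\TCM,A(K))$, by a diffeomorphism that is the obvious one on the boundary. If the $F_V$ are propagators for $\dat_0$, then the $F_V+E_V$ become propagators for $\dat_1$.
\eop

Write $\RR^3=\CC\times\RR$, and let $\DD$ be the unit disk of $\CC$. Fix an oriented tubular neighborhood $N=\DD\times\RR/\ZZ$ of $K=\{0\}\times\RR/\ZZ$ whose product structure gives the framing $K_\parallel$. A datum is \emph{standard} if $\tau$ is the product trivialisation on $N$, if $X$, $Y$, $Z$ are the horizontal vectors $1$, $e^{2i\pi/3}$, $e^{4i\pi/3}$, and if $K_V=\{V/2\}\times\RR/\ZZ$.

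\begin{lemma}
\label{lemstandard}
For every datum, there is a standard datum with the same $q$ and the same $p_1$.
\end{lemma}
\bp Along a smooth path of data, $p_1(\tau)$ is constant. So is $q$: the traces $E_V$ of the moving cycles $\beta_V$ satisfy the hypotheses of Lemma~\ref{lemcollar}, and their projections have no common point. It remains to join any datum to a standard one.

Rotate $\tau$, $W$, $X$, $Y$, $Z$ simultaneously until $W=(0,1)$. On $N$, $\tau$ then differs from the product trivialisation by a map $g\colon N\rightarrow GL^+_3(\RR)$. The loop $g_{|K}$ lies in the stabiliser of the half-line $\RR^+W$, which has the homotopy type of a circle. Its degree is zero because the two framings agree. Retract $N$ onto $K$, contract this loop in the stabiliser, and extend the resulting homotopy of $\tau$ to $M$. Now $\tau$ is the product trivialisation on $N$. Finally, move $(X,Y,Z)$ in $S^2\setminus\{\pm W\}$ and $(K_X,K_Y,K_Z)$ in $M\setminus K$ to their standard positions. This is possible because the space of triples of distinct points of an open annulus is connected.
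\eop

\subsection{Changing the trivialisation}

\begin{lemma}
\label{lemeuler}
Let $\xi$ be an oriented vector bundle of rank $3$ over a compact oriented $4$--manifold $P$. Assume that $\xi$ is trivialised over $\partial P$, and let $p_1(\xi)$ be its relative Pontrjagin number. Orient the sphere bundle $S(\xi)$ locally as $P\times S^2$. For distinct points $X$, $Y$, $Z$ of $S^2$, there are rational $4$--chains $C_V$ of $S(\xi)$ such that
$$\partial C_V=\partial P\times\{V\}\qquad\mbox{and}\qquad\langle C_X,C_Y,C_Z\rangle=\frac{p_1(\xi)}{4}.$$
\end{lemma}
\bp Extend $\xi$ to a bundle $\hat\xi$ over the double $P\cup(-P)$, by the trivial bundle over $-P$. The Pontrjagin number of $\hat\xi$ is $p_1(\xi)$. Let $e$ be the Euler class of the vertical tangent bundle $T^v$ of $\pi\colon S(\hat\xi)\rightarrow P\cup(-P)$. For an oriented plane bundle, the first Pontrjagin class is the square of the Euler class \cite[Corollary 15.8]{MS}. Since $\pi^*\hat\xi\cong T^v\oplus\RR$, we get $e^2=\pi^*p_1(\hat\xi)$. The class $e/2$ takes the value $1$ on a fiber. Hence $(e/2)^3$ takes the value $p_1(\xi)/4$ on $S(\hat\xi)$.

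Over $-P$, the class $e/2$ is pulled back from $S^2$. So its Poincar\'e dual has the same image as $(-P)\times\{V\}$ in $H_4(S(\hat\xi),S(\xi))$. This dual is therefore represented by a cycle $C_V+(-P)\times\{V\}$, where $C_V$ is a chain of $S(\xi)$. The three cycles so obtained are disjoint over $-P$.
\eop

\noindent{\sc Proof of Proposition~\ref{propinv}:}
By Lemma~\ref{lemstandard}, it suffices to compare two standard data $\dat_0$ and $\dat_1$. They only differ by their trivialisations $\tau_0$ and $\tau_1$, which agree on $N$. Let $\xi$ be the pull-back of $TM$ to $P=[0,1]\times(M\setminus\mathrm{Int}\,N)$. Trivialise it by $\tau_0$ at level $0$, by $\tau_1$ at level $1$, and by their common value over $[0,1]\times\partial N$. This common value extends over $[0,1]\times N$. So the additivity of relative Pontrjagin numbers gives $p_1(\xi)=p_1(\tau_1)-p_1(\tau_0)$.

With the chains of Lemma~\ref{lemeuler}, set
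$$E_V=C_V+[0,1]\times\big(s_{\tau_0}(N;V)-\ID\,ST(K_V)\big).$$
These chains satisfy the hypotheses of Lemma~\ref{lemcollar}, and they have no triple point over $N$. The $C_V$ all lie in the preferred component $[0,1]\times ST(M)$. Therefore
$$q(\dat_1)-q(\dat_0)=\langle C_X,C_Y,C_Z\rangle=\frac{p_1(\tau_1)-p_1(\tau_0)}{4}.$$
\eop

\section{On the denominators}
\label{secden}

Throughout this section, the datum is standard and the $G_V$ are the rational chains of Proposition~\ref{propexist}. We are going to prove the following proposition.

\begin{proposition}
\label{propden}
The polynomial $\langle G_X,G_Y,G_Z\rangle_e$ vanishes at $x=1$, at $y=1$ and at $z=1$.
\end{proposition}

\subsection{The projection of $G_X$}

Since $D(1)=0$, the boundary of $p(G_X)$ is a multiple of $ST(K_X)$.

\begin{lemma}
\label{lemproj}
In $H_4(C_2(M),ST(K_X))$, the class of $p(G_X)$ is a combination of the classes of $B(K_X)$ and $\iota B(K_X)$.
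\end{lemma}
\bp The pair $(M^2,M^2\setminus\mathrm{diagonal})$ yields the exact sequence
$$H_2(M)\stackrel{ST}{\longrightarrow}H_4(C_2(M))\longrightarrow H_4(M^2)\longrightarrow H_1(M),$$
whose last map is the intersection with the diagonal. The first map vanishes because $ST(S)=\pm\partial B(S)$. The last one does not vanish on $K\times M$. Since $(K\times M,\,M\times K,\,S\times S)$ is a basis of $H_4(M^2)$, the dimension of $H_4(C_2(M))$ is $2$. The chain $B(K_X)+\iota B(K_X)$ is a cycle, because $\iota$ reverses the orientation of $ST(K_X)$. This cycle and $S\times S^+$ have independent images in $H_4(M^2)$, so that they form a basis of $H_4(C_2(M))$.

Subtracting a multiple of $B(K_X)$ from $p(G_X)$ gives a cycle. Hence
$$[p(G_X)]=a\,[B(K_X)]+b\,[\iota B(K_X)]+c\,[S\times S^+]$$
for rational numbers $a$, $b$, $c$. Intersect with $p(A(K))$. On the left, we get the value of $\langle G_X,A(K)\rangle_e$ at $t=1$, which is zero. On the right, we get $\pm c$, because $K_X$ is disjoint from $K$.
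\eop

\subsection{Three disjoint annuli}

\begin{lemma}
\label{lemslice}
Let $V_1$ and $V_2$ be distinct horizontal unit vectors. For $i=1,2$, let $G_i$ be a rational $4$--chain of $\TCM$ with boundary in $\partial\TCM$. Assume that $\langle G_i,A(K)\rangle_e=0$, and that $\partial G_i$ coincides with a $\Lambda$--multiple of $s_\tau(M;V_i)$ over a neighborhood of $K$. Then the $2$--chains $g_i=G_i\cap\tilde B(K)$ of the $4$--manifold $\tilde B(K)$ satisfy $\langle g_1,g_2\rangle_e=0$.
\end{lemma}
\bp Write $p_M^{-1}(N)=\DD\times\RR$. In the annulus $A(K)\subset\tilde B(K)$, the first point is $(0,s)$, and the second one runs along the segment from $(0,s)$ to $(0,s+1)$. Replace this segment by the half-circle with the same ends that leaves them in the direction $V_i$. This defines the annulus $A_i\subset\tilde B(K)$, which is the closure of the set of pairs
$$\Big((0,s),\ \big(\tfrac{\sin u}{2}\,V_i,\ s+\tfrac{1-\cos u}{2}\big)\Big),\qquad s\in\RR,\ u\in\,]0,\pi[.$$
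Its boundary is $\pm(1-t^{-1})s_\tau(K;V_i)$. The projections of $A(K)$, $A_1$ and $A_2$ to $B(K)$ are pairwise disjoint, boundaries included.

The boundary of $g_i$ is a multiple of $s_\tau(K;V_i)$. So $g_i-a_iA_i$ is a cycle for some $a_i\in\QQ(t)$. By Lemma~\ref{lemhom} applied to $L=K$, this cycle is homologous over $\QQ(t)$ to $b_i\,ST(*)$, for some $b_i\in\QQ(t)$. Intersect with $A(K)$ in $\tilde B(K)$. We have
$$\langle g_i,A(K)\rangle_e=\langle G_i,A(K)\rangle_e=0\qquad\mbox{and}\qquad\langle A_i,A(K)\rangle_e=0,$$
whereas $\langle ST(*),A(K)\rangle_e=\pm(1-t)$ by \eqref{eqbord}. Hence $b_i=0$, and $\langle g_1,g_2\rangle_e=\langle a_1A_1,a_2A_2\rangle_e=0$.
\eop

\subsection{End of the proof}

\noindent{\sc Proof of Proposition~\ref{propden}:}
The three variables play the same role, so let us set $x=1$, that is $z=y^{-1}$. For $k\in\ZZ$, let $\Sigma_k$ be the $2$--chain $p(G_Y\cap\theta^kG_Z)$ of $C_2(M)$. The triple intersection becomes
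$$\sum_{i,j}\langle\theta^iG_X,G_Y,\theta^{i-j}G_Z\rangle\,y^{i-j}=\sum_k\langle p(G_X),\Sigma_k\rangle_{C_2(M)}\,y^k.$$
The sections $s_\tau(M;Y)$ and $s_\tau(M;Z)$ are disjoint, so that $\partial\Sigma_k$ lies in $ST(K_Y\cup K_Z)$.

The radial annulus $\Gamma\subset N$ between $K$ and $K_X$ avoids $K_Y\cup K_Z$. The chain $B(\Gamma)$ is a homology between $B(K_X)$ and $B(K)$ modulo $ST(\Gamma)$, and its image under $\iota$ is a homology between $\iota B(K_X)$ and $\iota B(K)$ modulo $ST(\Gamma)$. According to Lemma~\ref{lemproj}, it is therefore enough to prove that
$$\langle B(K),\Sigma_k\rangle=0\qquad\mbox{and}\qquad\langle\iota B(K),\Sigma_k\rangle=0.$$
The first number is the coefficient of $t^k$ in $\langle G_Y\cap\tilde B(K),G_Z\cap\tilde B(K)\rangle_e$, which vanishes by Lemma~\ref{lemslice}. Up to sign, the second one is the coefficient of $t^{-k}$ in the same expression for $\iota G_Y$ and $\iota G_Z$. Since $\iota A(K)=\pm tA(K)$, these chains satisfy the hypotheses of Lemma~\ref{lemslice} with the vectors $-Y$ and $-Z$. So the second number vanishes too.
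\eop

\noindent{\sc Proof of Theorem~\ref{thmmain}:}
Let $\dat$ be any datum. The chains $G_V$ exist by Proposition~\ref{propexist}, and any such chains satisfy
$$\langle G_X,G_Y,G_Z\rangle_e=D(x)D(y)D(z)\,q(\dat).$$
By Lemma~\ref{lemstandard}, this polynomial is also obtained from a standard datum. By Proposition~\ref{propden}, it is divisible by $x-1$, by $y-1$ and by $z-1$. These are pairwise non-associate primes of the factorial ring $\Lambda_2$, so that their product divides it.

By Proposition~\ref{propinv}, $\CQ(K,K_\parallel)=q(\dat)-p_1(\tau)/4$ is independent of $\dat$. Lastly, an isotopy of framed knots extends to an ambient isotopy of $M$. Its final diffeomorphism induces a diffeomorphism of $\TCM$ that commutes with $\theta$ and preserves the orientation and the preferred boundary component. It carries the annulus $A(K)$, a datum and its chains to those of the new framed knot, and it changes neither the intersection numbers nor $p_1$.
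\eop

\end{document}
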